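\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
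Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf On subordinate solutions and spectral types for defect larger than one}\\[5mm]
{\small\textbf{Abstract.}
The theorem of Gilbert and Pearson describes the spectral types of a scalar Schr\"odinger operator by comparing the norms of solutions. We determine to what extent it holds for $n\times n$ potentials. If the potential is bounded below, it holds for every $n$, provided that the norms are compared along a suitable sequence of lengths. The absolutely continuous multiplicity is then $n$ minus the number of subordinate solutions. The singular part of every self-adjoint extension, with or without exit, is carried by the null set where a subordinate solution satisfies the boundary condition. There is a corresponding theorem for block Jacobi matrices with bounded off-diagonal entries. Already for $n=2$, neither the passage to a sequence nor the lower bound can be omitted. In particular, we construct two potentials whose solutions have asymptotically equal norms throughout an interval of energies, while the spectrum there is purely absolutely continuous for one and purely singular continuous for the other.}
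\end{flushleft}

\section{Introduction}

The spectral type of a differential operator is expected to be visible in the size of the solutions of its eigenvalue equation. In this article we determine how far this expectation is justified for systems.

Let $\ell=-d^2/dx^2+V$ on $[0,\infty)$, with a Hermitian $n\times n$ potential in the limit point case. The minimal operator $S$ in $\mc H=L^2((0,\infty),\bb C^n)$ has defect $(n,n)$. Its self-adjoint extensions $\wt A$, acting in $\mc H$ or in a larger Hilbert space, are described by Krein's formula
\begin{equation}\label{krein}
P(\wt A-\lambda)^{-1}|_{\mc H}=(A-\lambda)^{-1}-\gamma(\lambda)(m(\lambda)+\tau(\lambda))^{-1}\gamma(\bar\lambda)^*.
\end{equation}
Here $P$ projects onto $\mc H$, $A$ is the Dirichlet operator, $m$ is its $Q$-function, and $\tau$ encodes a boundary condition which may depend on $\lambda$.

Luger and Reiffenstein \cite[Theorem~4.1]{LR} have shown, for arbitrary defect, that $\alpha$ is an eigenvalue of $\wt A$ exactly when the \emph{generalised values} $m(\alpha)$ and $-\tau(\alpha)$ have a nontrivial common element. In the present situation $m(\alpha)$ consists of the boundary data of the square integrable solutions of $\ell u=\alpha u$. We ask which solutions take over this role for the rest of the spectrum. There are two situations.

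\begin{enumerate}
\item \textbf{Defect one.} Write $\|u\|_L$ for the norm in $L^2(0,L)$. A solution $u$ is called subordinate if $\|u\|_L/\|v\|_L\to0$ for every linearly independent solution $v$. Gilbert and Pearson \cite{GP} proved that the absolutely continuous spectrum is essentially supported where there is no subordinate solution. They also proved that the singular part is carried by the null set where a subordinate solution satisfies the boundary condition. No further assumption on $V$ is needed. See \cite{KP} for Jacobi matrices and \cite{JL} for a quantitative version.

\item \textbf{Higher defect.} The scalar proofs attach to each length $L$ a single distance from the real axis. For systems several growth rates occur at once, and the fastest one hides the others. The closest earlier results are the following.
\begin{itemize}
\item Kiselev and Last \cite{KL} showed, in any dimension, that a slowly growing solution gives a lower bound for the spectral measure.
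\item Levi \cite{Le} treated star-like graphs, where the channels are decoupled outside a compact set.
\item For block Jacobi matrices, Oliveira and Carvalho \cite{OC} gave criteria of Last--Simon type \cite{LS} for the absolutely continuous components, in terms of singular values of matrix solutions. Further lower bounds for the multiplicity are in \cite{BST}. Moszy\'nski and \'Swiderski \cite{MS} found a sufficient condition for absolute continuity of full multiplicity, and they point out that the general theory meets unsolved problems.
\item Wang, Xu and Zhou \cite{WXZ} took up Jitomirskaya's question about a full subordinacy theory for finite-range operators. They proved pure absolute continuity when the transfer cocycle is partially hyperbolic with bounded centre.
\end{itemize}
\end{enumerate}

For arbitrary $n$ we compare $u$ with those solutions $v$ whose Wronskian with $u$ is nonzero. With this notion of subordinacy we prove three theorems.

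Theorem~\ref{main} is the Gilbert--Pearson theorem, including multiplicities, for all potentials that are bounded below and for all extensions \eqref{krein}. Nothing is assumed about hyperbolicity or asymptotics. The limit $L\to\infty$ is taken along a sequence which does not depend on the energy. Theorem~\ref{subseq} shows that the statement is false for $n=2$ with the unrestricted limit.

Theorem~\ref{nogo} shows that without a lower bound on $V$ there is no subordinacy theory at all. More precisely, no criterion based only on the asymptotics of the norms $\|u\|_L$, the Wronskian and the boundary condition can distinguish purely absolutely continuous from purely singular continuous spectrum. Both restrictions are thus phenomena of defect larger than one.

Our lower bounds for solutions come from a cut-off argument in the spirit of \cite{KL}, and the bound $\|u\|_L^2=O(L)$ along sequences comes from Fatou's lemma as in \cite{LS}. To separate the subordinate solutions from all others we need the stronger bound $o(L)$, which we derive from weak-$*$ convergence in $H^\infty$. In both counterexamples one channel drives the other through a very weak coupling. The response dominates the norm, but has almost no effect on the driving channel.

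Section~\ref{S2} fixes the setting. Section~\ref{S3} contains the growth estimates, and Section~\ref{S4} the main result together with a criterion that excludes singular continuous spectrum. The counterexamples are constructed in Section~\ref{S5}. In Section~\ref{S6} the positive results are carried over to block Jacobi matrices.

\tableofcontents

\section{Preliminaries}\label{S2}

We begin with standard facts, for which we refer to \cite{BHS,GT}. The letters $c,C$ denote positive constants that may change from line to line, and $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. Unless another measure is named, ``a.e.'' refers to Lebesgue measure.

\subsection{The $Q$-function and Krein's formula}

Let $V$ be Hermitian and locally integrable on $[0,\infty)$. We always assume the limit point case, which is automatic if $V$ is bounded below. Set $\Gamma f=(f(0);f'(0))$ and
\[
W\big((\xi;\zeta),(\xi';\zeta')\big)=(\zeta,\xi')-(\xi,\zeta'),\qquad W(f,g)=W(\Gamma f,\Gamma g).
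\]
Green's identity reads
\begin{equation}\label{green}
(S^*f,g)-(f,S^*g)=W(f,g),\qquad f,g\in\dom S^*.
\end{equation}
A \emph{solution at} $\alpha\in\bb R$ is any solution of $\ell u=\alpha u$. These form a space of dimension $2n$, on which $W$ is nondegenerate and can be evaluated at any point in place of $0$. For subspaces of solutions, $\perp$ refers to $W$. We write $1_L$ for multiplication by the indicator function of $[0,L]$.

For nonreal $\lambda$ let $\gamma(\lambda)\xi$ be the element of $\ker(S^*-\lambda)$ with value $\xi$ at $0$, and define $m$ by $\Gamma\gamma(\lambda)\xi=(\xi;m(\lambda)\xi)$. Then $m(\bar\lambda)=m(\lambda)^*$ and
\begin{equation}\label{weyl}
\IM m(\lambda)=(\IM\lambda)\gamma(\lambda)^*\gamma(\lambda),\qquad \Gamma(A-\lambda)^{-1}k=(0;\gamma(\bar\lambda)^*k).
\end{equation}
The limit $m_+(\alpha)=m(\alpha+i0)$ exists a.e., and
\[
r(\alpha)=\rank\IM m_+(\alpha)
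\]
is the multiplicity function of the absolutely continuous part of $A$, and of every self-adjoint extension in $\mc H$. The singular part of $A$ is carried by the set where $\tr\IM m(\alpha+i\eps)\to\infty$ as $\eps\downarrow0$.

Let $\wt A$ be a self-adjoint extension of $S$ in a Hilbert space $\wt{\mc H}\supseteq\mc H$. We assume it to be \emph{minimal}, i.e., no nontrivial reducing subspace is orthogonal to $\mc H$. Its parameter $\tau$ in \eqref{krein} is a Nevanlinna family. Thus for $\lambda\in\bb C^+$ the relation $\tau(\lambda)$ in $\bb C^n$ is maximal dissipative, and $(\tau(\lambda)+i)^{-1}$ is a holomorphic contraction. By \eqref{krein} and \eqref{weyl},
\begin{equation}\label{straus}
(f(0);-f'(0))\in\tau(\lambda)\qquad\text{for }f=P(\wt A-\lambda)^{-1}k,\quad k\in\mc H.
\end{equation}

\begin{definition}
A solution $u$ at $\alpha$ \emph{satisfies the boundary condition} if there are pairs in $\tau(\alpha+i\eps)$ which converge to $(u(0);-u'(0))$ as $\eps\downarrow0$.
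\end{definition}

This is a weak form of the directional pairs of \cite{LR}, without their kernel condition. If $\wt{\mc H}=\mc H$, then $\tau$ is constant and we obtain the usual boundary condition.

\subsection{Generalised eigenfunctions}

Write $\wt{\mc H}=\int^\oplus\mc K(t)\,d\mu(t)$, with a finite measure $\mu$ and nonzero fibres, so that $\wt A$ is multiplication by $t$. Let $\mu_s$ be the singular part of $\mu$. For $F\in\dom\wt A$ we have $PF\in\dom S^*$ and $S^*PF=P\wt AF$. Hence $\Gamma P$ is continuous in the graph norm, and
\[
\Gamma PF=\int B(t)F(t)\,d\mu(t),\qquad \int\frac{\|B(t)\|_{\rm HS}^2}{1+t^2}\,d\mu(t)<\infty,
\]
with operators $B(t)\colon\mc K(t)\to\bb C^{2n}$. Let $U(t)\xi$ be the solution at $t$ with boundary data $B(t)\xi$. We call $\mc E(t)=\ran U(t)$ the \emph{generalised eigenspace} of $\wt A$ at $t$. The following expansion is classical.

\begin{lemma}\label{expansion}
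If $F$ is supported in a bounded set, then $PF=\int U(t)F(t)\,d\mu(t)$ on every interval $[0,L]$. Moreover, $\dim\mc E(t)=\dim\mc K(t)$ for $\mu$-a.e.\ $t$.
\end{lemma}

\begin{proof}
On the spectral subspace of a bounded set, the difference of the two sides is a bounded operator $D$ into $L^2(0,L)$, with $\ell DF=D\wt AF$ and $\Gamma DF=0$. Thus $D=\mc VD\wt A$, where $\mc V$ is the Volterra operator that inverts $\ell$ with zero initial data. Since $\mc V$ is quasinilpotent, iteration gives $D=0$. Consequently the fields with $F(t)\in\ker B(t)$ form a reducing subspace orthogonal to $\mc H$. By minimality $B(t)$ is injective $\mu$-a.e.
\end{proof}

\begin{lemma}\label{bc}
For $\mu_s$-a.e.\ $\alpha$, every $u\in\mc E(\alpha)$ satisfies the boundary condition.
\end{lemma}

\begin{proof}
Poltoratski's theorem \cite{Po} states that, for $\varphi\in L^1(\mu)$ and $\mu_s$-a.e.\ $\alpha$,
\[
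\int\frac{\varphi(t)\,d\mu(t)}{t-\alpha-i\eps}\bigg/\int\frac{d\mu(t)}{t-\alpha-i\eps}\longrightarrow\varphi(\alpha)\qquad(\eps\downarrow0).
\]
The denominator tends to infinity $\mu_s$-a.e., so it suffices that $(1+|t|)^{-1}\varphi\in L^1(\mu)$. Take $\varphi(t)=B(t)k(t)$ with $k\in\mc H$. The numerator is $\Gamma P(\wt A-\alpha-i\eps)^{-1}k$. By \eqref{straus}, the solution $U(\alpha)k(\alpha)$ satisfies the boundary condition. This condition is linear, and by minimality the vectors $k(\alpha)$ span $\mc K(\alpha)$ for $\mu$-a.e.\ $\alpha$ when $k$ runs through a countable dense subset of $\mc H$.
\end{proof}

\section{Subordinate solutions and growth rates}\label{S3}

\subsection{Subordinate solutions}

Constant potentials already show that one has to choose with care which solutions are compared.

\begin{example}
Let $\alpha=1$. For $V=\diag(2,2)$ there are two independent decaying solutions of equal size, so no solution is small compared with \emph{all} independent ones. For $V=\diag(0,2)$ the oscillating solutions are small compared with \emph{some} solution, although they belong to the absolutely continuous spectrum.
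\end{example}

In both cases the following definition singles out the decaying solutions.

\begin{definition}
Let $\mathbf L=(L_j)$ be a sequence tending to infinity. A solution $u\ne0$ at $\alpha$ is \emph{subordinate along} $\mathbf L$ if
\[
\lim_{j\to\infty}\frac{\|u\|_{L_j}}{\|v\|_{L_j}}=0\qquad\text{for every solution $v$ at $\alpha$ with }W(u,v)\ne0.
\]
It is \emph{fully subordinate} if it is subordinate along every such sequence.
\end{definition}

For $n=1$, full subordinacy is the notion of Gilbert and Pearson.

\subsection{Basic estimates}

For fixed $\alpha\in\bb R$, $\eps>0$ and $f\in\dom S^*$ put
\[
\langle f\rangle_\eps=\eps^{1/2}\|f\|+\eps^{-1/2}\|(S^*-\alpha)f\|.
\]

\begin{lemma}\label{basic}
For $f,g\in\dom S^*$, $\xi\in\bb C^n$ and $\lambda=\alpha+i\eps$ we have
\begin{gather}
|W(f,g)|\le\langle f\rangle_\eps\langle g\rangle_\eps,\qquad
\langle\gamma(\alpha\pm i\eps)\xi\rangle_\eps^2=4(\IM m(\lambda)\xi,\xi),\label{b1}\\
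(\IM m(\lambda)f(0),f(0))\le4\langle f\rangle_\eps^2.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The first line follows from \eqref{green} and \eqref{weyl}. For the second use \eqref{weyl} and $\gamma(\lambda)f(0)=f-(A-\lambda)^{-1}(S^*-\lambda)f$.
\end{proof}

In Sections~\ref{S3} and~\ref{S4}, the lower bound on $V$ enters only through the next lemma.

\begin{lemma}\label{two}
Let $V$ be bounded below. For every solution $v$ at $\alpha$, every $g\in\dom S^*$ and $L\ge4$,
\begin{align}
|W(v,g)|&\le C_\alpha L^{-1/2}\|v\|_L\,\langle g\rangle_{1/L},\label{cut}\\
\|1_L(A-i)^{-1}\|_{\rm HS}^2&\le CL.\label{hs}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta$ be a real Lipschitz function with compact support in $(0,\infty)$. Testing the equation against $\zeta^2v$ gives
\begin{equation}\label{cacc}
\int\zeta^2\Big(\tfrac12|v'|^2+((V-\alpha)v,v)\Big)\le2\int\zeta'^2|v|^2.
\end{equation}
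Hence $\int_{L/4}^{L/2}|v'|^2\le C_\alpha\|v\|_L^2$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. The function $f(x)=\chi(x/L)v(x)$ satisfies
\[
\Gamma f=\Gamma v,\qquad \|f\|\le\|v\|_L,\qquad \|(S^*-\alpha)f\|\le C_\alpha L^{-1}\|v\|_L.
\]
Now \eqref{cut} follows from \eqref{b1}.

For compactly supported $f\in\dom A$ we have $\|f'\|^2\le(Af,f)+C\|f\|^2$, and therefore $|f(x)|\le C\|(A-i)f\|$ for all $x$. These functions form a core. Thus the maps $k\mapsto((A-i)^{-1}k)(x)$ are bounded uniformly in $x$, and integration over $[0,L]$ gives \eqref{hs}.
\end{proof}

\subsection{Three growth rates}

Suppose that $m_+=m_+(\alpha)$ exists. The graphs of $m_+$ and $m_+^*$ are each other's $W$-orthogonal complements. Let $\mc U(\alpha)$ be the space of solutions with boundary data in their intersection, and $\mc T(\alpha)$ the space of solutions with boundary data in their sum. Then
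\begin{gather*}
\Gamma\mc U(\alpha)=\{(\xi;m_+\xi)\mid\xi\in\ker\IM m_+\},\qquad \mc U(\alpha)\subseteq\mc T(\alpha)=\mc U(\alpha)^\perp,\\
\dim\mc U(\alpha)=n-r(\alpha),\qquad\dim\mc T(\alpha)=n+r(\alpha).
\end{gather*}
These spaces separate sublinear, linear and superlinear growth of $\|v\|_L^2$. Let $d\omega=\pi^{-1}(1+\alpha^2)^{-1}d\alpha$.

\begin{theorem}\label{growth}
Let $V$ be bounded below.
\begin{enumerate}
\item[\rm(i)] Suppose that $m_+(\alpha)$ exists. Then $\|v\|_L^2/L\to\infty$ for $v\notin\mc T(\alpha)$, and $\liminf_{L\to\infty}\|v\|_L^2/L>0$ for $v\notin\mc U(\alpha)$.
\item[\rm(ii)] Let $L_j\to\infty$. For a.e.\ $\alpha$, all $v\in\mc T(\alpha)$ satisfy $\liminf_j\|v\|_{L_j}^2/L_j<\infty$.
\item[\rm(iii)] As $L\to\infty$, the function
\[
\alpha\mapsto\max\{\|u\|_L^2/L\mid u\in\mc U(\alpha),\ |\Gamma u|\le1\}
\]
tends to zero in $\omega$-measure.
\end{enumerate}
\end{theorem}

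\subsubsection{The lower bounds}

\begin{proof}[Proof of {\rm(i)}]
Apply \eqref{cut} to $g=\gamma(\alpha\pm i/L)\xi$. The data $\Gamma g$ tend to $(\xi;m_+\xi)$ or $(\xi;m_+^*\xi)$, and $\langle g\rangle_{1/L}^2\to4(\IM m_+\xi,\xi)$. If $v\notin\mc U(\alpha)=\mc T(\alpha)^\perp$, the sign and $\xi$ can be chosen so that $W(v,g)$ has a nonzero limit. If $v\notin\mc T(\alpha)=\mc U(\alpha)^\perp$, this is possible with $\xi\in\ker\IM m_+$.
\end{proof}

\subsubsection{A harmonic majorant}

\begin{proof}[Proof of {\rm(ii)}]
We use Krein's formula with the parameter $\pm i$. For $\lambda\in\bb C^\pm$ set
\[
G(\lambda)=\gamma(\lambda)(m(\lambda)\pm i)^{-1},\qquad R(\lambda)=(A-\lambda)^{-1}-G(\lambda)\gamma(\bar\lambda)^*.
\]
Then $R(\bar\lambda)=R(\lambda)^*$. The function $f=R(\lambda)k$ satisfies $(S^*-\lambda)f=k$, $f(0)=-G(\bar\lambda)^*k$ and $f'(0)=\mp if(0)$. By \eqref{green},
\[
\pm\IM(R(\lambda)k,k)=|\IM\lambda|\,\|f\|^2+|G(\bar\lambda)^*k|^2.
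\]
For $\lambda\in\bb C^+$ it follows that $\IM R(\lambda)$ dominates both $G(\lambda)G(\lambda)^*$ and $G(\bar\lambda)G(\bar\lambda)^*$. Put $p_L(\lambda)=L^{-1}\tr(1_L\IM R(\lambda)1_L)$. Then
\begin{equation}\label{major}
L^{-1}\|1_LG(\lambda)\|_{\rm HS}^2\le p_L(\lambda),\qquad L^{-1}\|1_LG(\bar\lambda)\|_{\rm HS}^2\le p_L(\lambda).
\end{equation}
The operator $\IM R(i)-(A^2+1)^{-1}$ has finite rank, so $p_L(i)\le C$ by \eqref{hs}. Being a sum of nonnegative harmonic functions, $p_L$ is harmonic by Harnack's theorem. Therefore $\int p_L(\alpha+i0)\,d\omega(\alpha)\le C$.

Where $m_+(\alpha)$ exists, the matrix solutions $G(\alpha\pm i\eps)$ converge locally uniformly in $x$ to matrix solutions $G_\pm(\alpha)$. Their columns together span $\mc T(\alpha)$. By \eqref{major}, $L^{-1}\|1_LG_\pm\|_{\rm HS}^2$ is bounded in $L^1(\omega)$. Fatou's lemma, applied to the sum of these two functions, gives (ii).
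\end{proof}

\subsubsection{Sublinear growth}

The point of the following argument is that a solution in $\mc U(\alpha)$ is a boundary value from both half-planes. Its squared norm can therefore be read off from the boundary value of a \emph{holomorphic} function.

\begin{proof}[Proof of {\rm(iii)}]
Let $h_L$ be holomorphic in $\bb C^+$ with $\RE h_L=1+p_L$ and $h_L(i)$ real. Consider the holomorphic matrix function
\[
\Phi_L(\lambda)=L^{-1}G(\bar\lambda)^*1_LG(\lambda),\qquad\lambda\in\bb C^+.
\]
By \eqref{major} we have $\|\Phi_L/h_L\|\le1$. For fixed $\lambda$ we have $\Phi_L(\lambda)=O(1/L)$, while $|h_L|\ge1$. Since the Poisson kernels span a dense subspace of $L^1(\bb R)$, the boundary values of $\Phi_L/h_L$ tend to zero weak-$*$ in $L^\infty(\bb R)$.

Let $u(\alpha)\in\mc U(\alpha)$ be a measurable family with $\Gamma u=(\xi;m_+\xi)$ of length at most one. Put $a_\pm=(m_+\pm i)\xi$. These are bounded functions of $\alpha$. Because $m_+\xi=m_+^*\xi$, we have $u=G_+a_+=G_-a_-$, and hence $(\Phi_L(\alpha+i0)a_+,a_-)=\|u\|_L^2/L$. Using $|h_L|^{-2}\le\RE(1/h_L)$ we obtain
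\[
\int\frac{\|u\|_L^2}{L|h_L|^2}\,d\omega\le\RE\int\frac{(\Phi_La_+,a_-)}{h_L}\,d\omega\longrightarrow0.
\]
On the other hand, Kolmogorov's estimate
\[
\int|h_L|^{1/2}d\omega\le\sqrt2\int\RE h_L^{1/2}\,d\omega\le\sqrt{2h_L(i)}\le C
\]
shows that $h_L$ is bounded in measure. Thus $\|u\|_L^2/L\to0$ in measure. It remains to apply this to a measurable orthonormal basis of $\Gamma\mc U(\alpha)$.
\end{proof}

\subsection{Growth relative to the spectral measure}

Theorem~\ref{growth} says nothing about the null set that carries $\mu_s$. To treat it we put
\[
\mu_L(\alpha)=L\,\mu\big([\alpha-\tfrac1L,\alpha+\tfrac1L]\big),\qquad N_L(\alpha)=L^{-1}\|1_LU(\alpha)\|_{\rm HS}^2.
\]
Recall that $\mu_L(\alpha)\to\infty$ for $\mu_s$-a.e.\ $\alpha$.

\begin{proposition}\label{sing}
Let $V$ be bounded below.
\begin{enumerate}
\item[\rm(i)] For every bounded Borel set $\Delta$ we have $\sup_{L\ge4}\int_\Delta N_L\,d\mu<\infty$.
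\item[\rm(ii)] For $\mu$-a.e.\ $\alpha$ and every solution $v\notin\mc E(\alpha)^\perp$,
\[
\liminf_{L\to\infty}\frac{\|v\|_L^2}{L\,\mu_L(\alpha)}>0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounded operator $P(\wt A-i)^{-1}-(A-i)^{-1}P$ maps into $\ker(S^*-i)$ and so has finite rank. Hence \eqref{hs} gives $\|1_LP(\wt A-i)^{-1}\|_{\rm HS}^2\le CL$. By Lemma~\ref{expansion} this implies (i).

For (ii) let $\Delta_L=[\alpha-\frac1L,\alpha+\frac1L]$. For $\mu$-a.e.\ $\alpha$, the $\mu$-averages of $BB^*$ over $\Delta_L$ tend to $B(\alpha)B(\alpha)^*$. Fix such a point, choose $u\in\mc E(\alpha)$ with $W(v,u)\ne0$, and write $\Gamma u=B(\alpha)B(\alpha)^*\zeta$. Set
\[
F_L(t)=\mu(\Delta_L)^{-1}\mathbf 1_{\Delta_L}(t)B(t)^*\zeta,\qquad g_L=PF_L.
\]
Then $\Gamma g_L\to\Gamma u$ and $\langle g_L\rangle_{1/L}^2\le4L^{-1}\|F_L\|^2=O(1/\mu_L(\alpha))$. Now apply \eqref{cut}.
\end{proof}

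\section{Characterisation of the spectral types of self-adjoint extensions}\label{S4}

\subsection{The main result}

\begin{theorem}\label{main}
Let $V$ be bounded below and let $\wt A$ be a minimal self-adjoint extension of $S$. Every sequence tending to infinity has a subsequence $\mathbf L=(L_j)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For a.e.\ $\alpha$, the solutions that are subordinate along $\mathbf L$ are exactly the nonzero elements of $\mc U(\alpha)$. Thus they form, together with $0$, a space of dimension $n-r(\alpha)$. Moreover, $\|u\|_{L_j}/\|v\|_{L_j}\to0$ whenever $u$ is in this space and $v$ is not.
\item[\rm(ii)] For $\mu_s$-a.e.\ $\alpha$, every nonzero $u\in\mc E(\alpha)$ is subordinate along $\mathbf L$ and satisfies the boundary condition.
\item[\rm(iii)] Let $\Sigma$ be the set of all $\alpha$ at which some solution is subordinate along $\mathbf L$ and satisfies the boundary condition. Then $\Sigma$ has Lebesgue measure zero and carries the singular part of $\wt A$.
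\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{sing}(i), the quotient $N_L/\mu_L$ tends to zero in $\mu_s$-measure. Choose $\mathbf L$ so that, along $\mathbf L$, this quotient tends to zero $\mu_s$-a.e.\ and the function in Theorem~\ref{growth}(iii) tends to zero a.e.

For a.e.\ $\alpha$ we then have $\|u\|_{L_j}^2/L_j\to0$ for all $u\in\mc U(\alpha)$. By Theorem~\ref{growth}(i) it follows that $\|u\|_{L_j}/\|v\|_{L_j}\to0$ for every $v\notin\mc U(\alpha)$. This includes every $v$ with $W(u,v)\ne0$. If $u\notin\mc U(\alpha)$, there is $v\in\mc T(\alpha)$ with $W(u,v)\ne0$. Parts (i) and (ii) of Theorem~\ref{growth} give $\limsup_j\|u\|_{L_j}/\|v\|_{L_j}>0$. This proves (i).

For $\mu$-a.e.\ $\alpha$, $u\in\mc E(\alpha)$ and $W(u,v)\ne0$, Proposition~\ref{sing}(ii) gives
\begin{equation}\label{ratio}
\frac{\|u\|_L^2}{\|v\|_L^2}=O\Big(\frac{N_L(\alpha)}{\mu_L(\alpha)}\Big),\qquad L\to\infty.
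\end{equation}
Together with Lemma~\ref{bc} this proves (ii). Since $\mc E(\alpha)\ne\{0\}$ by Lemma~\ref{expansion}, the set $\Sigma$ carries $\mu_s$.

It remains to show that $\Sigma$ is a null set. Put $Z=(\tau+i)^{-1}$, so that $(\xi;\zeta)\in\tau(\lambda)$ if and only if $Z(\lambda)(\zeta+i\xi)=\xi$. The matrix $I+Z(m-i)$ is invertible in $\bb C^+$. Indeed, a vector $\xi$ in its kernel satisfies $(\xi;-m\xi)\in\tau$, where $\tau$ is dissipative and $\IM m>0$. Its determinant is a function of bounded type. Hence for a.e.\ $\alpha$ the limit $Z_+=Z(\alpha+i0)$ exists and $I+Z_+(m_+-i)$ is invertible. At such a point, any $u\in\mc U(\alpha)$ which satisfies the boundary condition has $(I+Z_+(m_+-i))u(0)=0$, and so $u=0$. In view of (i), this proves (iii).
\end{proof}

\subsection{Discussion of the main result}

Operators on the whole line or on a star graph are included, since they are systems on a half-line with a larger $n$. By Lemma~\ref{expansion}, the number of independent subordinate solutions satisfying the boundary condition is an upper bound for the singular multiplicity.

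\begin{remark}
Two consequences do not refer to $\mathbf L$. First, by Theorem~\ref{growth}, for a.e.\ $\alpha$ the quantity $\liminf_{L\to\infty}\|v\|_L^2/L$ is zero exactly on $\mc U(\alpha)$ and finite exactly on $\mc T(\alpha)$. Second, Proposition~\ref{sing}(i) gives $\sum_kk^{-2}N_{2^k}<\infty$, and hence $N_L=o(\log^2L)$, $\mu$-a.e. By \eqref{ratio}, the nonzero elements of $\mc E(\alpha)$ are therefore fully subordinate at $\mu$-a.e.\ point where $\liminf_L\mu_L(\alpha)/\log^2L>0$.
\end{remark}

The growth estimates also tell us when the eigenvalues, as described in \cite{LR}, make up the whole singular spectrum. Let $d(\alpha)=\dim\ker(S^*-\alpha)$, which is the dimension of the generalised value $m(\alpha)$. Let $\mc T_0(\alpha)$ be the span of the solutions with $\liminf_{L\to\infty}\|v\|_L^2/L<\infty$.

\begin{corollary}\label{nosc}
Let $V$ be bounded below. Then $d(\alpha)+\dim\mc T_0(\alpha)\le2n$ for every $\alpha$. Suppose that equality holds on a Borel set $\Delta$. Then no self-adjoint extension in $\mc H$ has a singular continuous part on $\Delta$, and $r=n-d$ a.e.\ on $\Delta$.
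\end{corollary}

\begin{proof}
For $g\in\ker(S^*-\alpha)$ we have $\langle g\rangle_{1/L}\to0$. So \eqref{cut} gives $\ker(S^*-\alpha)\subseteq\mc T_0(\alpha)^\perp$, and on $\Delta$ these spaces coincide. By Proposition~\ref{sing}(ii), $\mc E(\alpha)\subseteq\mc T_0(\alpha)^\perp$ for $\mu_s$-a.e.\ $\alpha$. By Lemma~\ref{bc}, $\mu_s$-almost every point of $\Delta$ is therefore an eigenvalue, and there are only countably many eigenvalues. Finally, $\dim\mc T_0=n+r$ a.e.\ by Theorem~\ref{growth}.
\end{proof}

\section{Sharpness}\label{S5}

Theorem~\ref{main} differs from the scalar theorem in two respects, which leads to two questions.
\begin{enumerate}
\item Does it hold with fully subordinate solutions?
\item Does it hold, perhaps with another way of comparing norms, without a lower bound on $V$?
\end{enumerate}
Both answers are negative. Throughout this section $n=2$,
\[
V=\begin{pmatrix}V_1&V_{12}\\V_{12}&V_2\end{pmatrix}
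\]
is real and locally bounded, $J=[1,2]$, $\alpha\in J$ and $\kappa=\sqrt\alpha$. The components of a solution $u$ are denoted by $u_1,u_2$.

\subsection{The passage to a subsequence}

\begin{theorem}\label{subseq}
There is a potential $V\ge-1$ such that, for a.e.\ $\alpha\in J$, we have $r(\alpha)=0$ while the fully subordinate solutions span a space of dimension at most one.
\end{theorem}

We call $\alpha$ \emph{regular at} $x_0>0$ if the solution $y$ with $y(0)=0$ and $y'(0)=(0,1)^\top$ has $y_2(x_0)\ne0$. As a function of $\alpha$, the number $y_2(x_0)$ is entire and equals $\kappa^{-1}\sin\kappa x_0+O(\kappa^{-2})$ as $\alpha\to+\infty$. So all but finitely many points of $J$ are regular. At a regular point there is a unique solution $v=v[x_0]$ with
\[
v(0)=0,\qquad v_1'(0)=1,\qquad v_2(x_0)=0,
\]
and it is real.

\begin{lemma}\label{boxes}
Let $V\ge-1$ be given on $[0,x_0]$, where $x_0\ge1$, and let $0<\eta<1$. There is an extension $V\ge-1$ to an interval $[0,x_1]$, with $x_1>2x_0$ and $V\ge3$ on $[x_1/2,x_1]$, such that the following holds for all $\alpha\in J$ outside a set of measure less than $\eta$.
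\begin{enumerate}
\item[\rm(a)] The solutions $v=v[x_0]$ and $v^*=v[x_1]$ are defined, and $|\Gamma(v^*-v)|+\|v^*-v\|_{x_0}<\eta$.
\item[\rm(b)] For every solution $u$ with $|\Gamma u|\le1$ and $|W(u,v)|\ge\eta$, there is $L\in[x_0,x_1]$ with $\|v^*\|_L<\eta\|u\|_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact set $J_0\subseteq J$ of points regular at $x_0$, with $|J\setminus J_0|<\eta/3$. Constants may depend on the given data and on $J_0$, but not on the choices that follow.

Take a large integer $N$ and put $\delta=N^{-2/3}$. We shall choose $x_0<p_1<q_1<\dots<p_N<q_N$ with $q_j\ge N(p_j+1)$, and set $x_1=2q_N$. Call the intervals $[p_j,q_j]$ \emph{boxes}, and the remaining parts of $[x_0,x_1]$ \emph{walls}. On $(x_0,x_1]$ define:
\begin{itemize}
\item $V_1=0$ up to $q_N$, and $V_1=3$ afterwards;
\item $V_2=0$ in the boxes, and $V_2=t\ge3$ in the walls;
\item $V_{12}=\delta$ on the intervals $[p_j,p_j+1]$, and $V_{12}=0$ elsewhere.
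\end{itemize}

\emph{Step 1: the case $t=\infty$.} A \emph{wall solution} is a continuous function $u$ on $[0,x_1)$ that satisfies the first equation of the system everywhere, satisfies the second on $(0,x_0)$ and inside the boxes, and has $u_2=0$ in the walls. Put $d_j=|\sin\kappa(q_j-p_j)|$ and suppose that
\begin{equation}\label{good1}
\sum_{j=1}^Nd_j^{-1}<N^{7/6}.
\end{equation}
The Dirichlet Green's function of the $j$th box gives $|u_2|\le\delta d_j^{-1}\max_{[p_j,p_j+1]}|u_1|$ in that box. For $p_j+1\le x\le q_j$ it gives
\begin{equation}\label{box}
|u_2(x)|=\frac{\delta\,|\sin\kappa(q_j-x)|}{\kappa d_j}\,|l_j(u)|,\qquad l_j(u)=\int_0^1\sin(\kappa y)\,u_1(p_j+y)\,dy.
\end{equation}
Let $a_u\cos\kappa x+b_u\sin\kappa x$ have the same Cauchy data at $x_0$ as $u_1$. Since $\sum_j\delta^2/d_j<N^{-1/6}$, variation of constants yields
\begin{equation}\label{free}
u_1(x)=a_u\cos\kappa x+b_u\sin\kappa x+O\big(N^{-1/6}(|a_u|+|b_u|)\big),\qquad x_0\le x\le q_N.
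\end{equation}
In particular, a wall solution is determined by its restriction to $[0,x_0]$.

Choose a measurable real function $\psi(\alpha)$ with $a_v\cos\psi+b_v\sin\psi=0$. Write $\int_0^1\sin(\kappa y)e^{i\kappa y}dy=\varrho e^{i\beta}$, and note that $\varrho\ge c$. Suppose further that
\begin{equation}\label{good2}
d_j<N^{-4/5}\quad\text{and}\quad|e^{i(\kappa p_j+\beta-\psi)}-1|<N^{-1/10}\qquad\text{for some }j.
\end{equation}
For this $j$, \eqref{free} gives
\[
l_j(u)=\varrho\,(a_u\cos\psi+b_u\sin\psi)+O(N^{-1/10}|\Gamma u|).
\]
Since $u_2(x_0)=v_2(x_0)=0$, evaluation of the Wronskian at $x_0$ gives
\[
|W(u,v)|=\kappa\,(a_v^2+b_v^2)^{1/2}\,|a_u\cos\psi+b_u\sin\psi|.
\]
Let $v^\infty$ be a wall solution equal to $v$ on $[0,x_0]$, and let $u$ be a wall solution with $|\Gamma u|\le1$ and $|W(u,v)|\ge\eta$. Then $|l_j(v^\infty)|\le CN^{-1/10}$, and $|l_j(u)|\ge c$ if $N$ is large. Also $|v_2^\infty|\le CN^{1/2}$ everywhere, by \eqref{good1}. With $L=q_j$, formulae \eqref{box} and \eqref{free} give
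\[
\|v^\infty\|_L^2\le CL+CL(\delta/d_j)^2N^{-1/5},\qquad \|u\|_L^2\ge cL(\delta/d_j)^2.
\]
Since $(d_j/\delta)^2<N^{-4/15}$, we conclude for large $N$ that
\begin{equation}\label{wallratio}
\|v^\infty\|_{q_j}\le CN^{-1/10}\|u\|_{q_j}<\eta\|u\|_{q_j}.
\end{equation}

\emph{Step 2: the choice of the boxes.} Conditions \eqref{good1} and \eqref{good2} say that the point
\[
\big(\kappa p_j+\beta-\psi,\ \kappa(q_j-p_j)\big)_{j=1}^N
\]
lies in a certain open subset of $(\bb R/2\pi\bb Z)^{2N}$. The Haar measure of this subset tends to $1$ as $N\to\infty$. Indeed, \eqref{good2} fails with probability at most $(1-cN^{-9/10})^N$. Some $d_j$ is below $N^{-2}$ with probability $O(1/N)$, and $\min\{N^2,d_j^{-1}\}$ has mean $O(\log N)$. So \eqref{good1} fails with probability $O(N^{-1/6}\log N)$.

Fix $N$ large. Let $p_1$ and all ratios $q_j/p_j$ and $p_{j+1}/q_j$ tend to infinity. By the Riemann--Lebesgue lemma, applied to each character, the distribution of the above point for $\alpha\in J_0$ tends weakly to Haar measure. We can therefore fix the boxes so that \eqref{good1} and \eqref{good2} hold on a set $J_1\subseteq J_0$ with $|J\setminus J_1|<2\eta/3$.

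\emph{Step 3: finite $t$.} Fix $\alpha\in J_1$. Consider solutions belonging to a sequence $t\to\infty$ that are bounded in $L^2(0,x_1)$. On $[0,x_0]$ they lie in a fixed finite-dimensional space. By \eqref{cacc} they are bounded in $H^1_{\rm loc}(0,x_1)$, and their second components tend to zero locally in $L^2$ on the walls. Hence a subsequence converges to a wall solution, locally uniformly on $[0,x_1)$ and with convergent boundary data.

Apply this first to solutions $y$ with $y(0)=0$, $y_2(x_1)=0$ and $\|y\|_{x_1}=1$. On $[q_N,x_1]$ the component $y_1$ solves a fixed equation and $|y_2|$ is nonincreasing. Thus the convergence is uniform up to $x_1$, and the limit is nonzero. On $[0,x_0]$ it is a multiple of $v$, and by Step~1 a nonzero one. It follows that $y_1'(0)\ne0$ for large $t$, i.e., $\alpha$ is regular at $x_1$. It also follows that $v^\infty$ exists and that $v^*\to v^\infty$ uniformly. So (a) holds for large $t$.

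If (b) failed along a sequence $t\to\infty$, the offending solutions $u$ would be bounded in $L^2(0,x_1)$. Their limit would contradict \eqref{wallratio}. Thus (a) and (b) hold at each point of $J_1$ for all large $t$. For fixed $t$ they define a relatively open subset of $J$, and Fatou's lemma provides a value of $t$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subseq}]
Start with $V=0$ on $[0,x_0]=[0,1]$. Apply Lemma~\ref{boxes} repeatedly, with $\eta=2^{-k}$ in the step from $x_{k-1}$ to $x_k$.

On $[x_k/2,x_k]$ every solution $y$ satisfies $(|y|^2)''\ge2|y'|^2+2|y|^2\ge2|W(y,y)|$. Hence $\|y\|_{x_k}^2\ge c|W(y,y)|x_k^3$. If $r(\alpha)>0$, then $\mc T(\alpha)$ contains a solution with $W(y,y)\ne0$. Theorem~\ref{growth}(ii) therefore shows that $r=0$ a.e.\ on $J$.

By the Borel--Cantelli lemma, for a.e.\ $\alpha\in J$ properties (a) and (b) hold in all but finitely many steps. Then $v[x_k]$ converges to a solution $v\ne0$ with $v(0)=0$, and $\|v-v[x_k]\|_{x_k}\le2^{-k}$ for large $k$. By (b),
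\[
\limsup_{L\to\infty}\|u\|_L/\|v\|_L=\infty\qquad\text{whenever }W(u,v)\ne0.
\]
With Theorem~\ref{main}(i) we see that, for a.e.\ $\alpha\in J$, all fully subordinate solutions lie in $\mc U(\alpha)\cap\{v\}^\perp$. Since $v(0)=0$, we have $v\notin\mc U(\alpha)=\mc U(\alpha)^\perp$. So this intersection is one-dimensional.
\end{proof}

\subsection{Potentials without a lower bound}

\begin{theorem}\label{nogo}
There are potentials $V^+$ and $V^-$ in the limit point case, with Dirichlet operators $A^+$ and $A^-$, having the following properties.
\begin{enumerate}
\item[\rm(i)] For every $\alpha\in J$ there is a linear bijection $\iota_\alpha$ from the solutions for $V^+$ onto the solutions for $V^-$ which preserves the Wronskian and the Dirichlet condition, and
\[
\lim_{L\to\infty}\frac{\|\iota_\alpha u\|_L}{\|u\|_L}=1\qquad\text{uniformly in $u\ne0$ and $\alpha\in J$}.
\]
\item[\rm(ii)] The interval $J$ lies in both spectra. On $J$, the operator $A^+$ is purely absolutely continuous and $A^-$ is purely singular continuous.
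\end{enumerate}
\end{theorem}

For $n=1$ these two properties exclude each other by \cite{GP}. In our example the second channel decides the spectral type, but it contributes almost nothing to the norm. The norm is dominated by the response of the first channel, which we arrange to be the same for both signs.

\subsubsection{Two building blocks}

Transfer matrices act on vectors $(s,s')^\top$, and $e_1,e_2$ is the standard basis. Call a bounded real potential on a compact interval \emph{$\eta$-frozen} if, for all $\alpha\in J$, its transfer matrix $\Lambda_0(x)$ from the left endpoint satisfies $\int|e_1^\top\Lambda_0|^2\le\eta$, and $\|\Lambda_0-I\|\le\eta$ at the right endpoint. Let $T_0(x)$ be the transfer matrix of the zero potential.

\begin{lemma}\label{blocks}
Let $\eta>0$.
\begin{enumerate}
\item[\rm(a)] Every interval $[0,M]$ carries an $\eta$-frozen potential.
\item[\rm(b)] Let $\Xi\colon J\to\bb R^{2\times2}$ be continuous. For all large $M$ there are an $\eta$-frozen potential and a bounded real function $w$ on $[0,M]$ such that
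\[
\Big\|\int_0^Mw\,T_0^{-1}e_2e_1^\top\Lambda_0\,dx-\Xi\Big\|\le\eta\qquad\text{on }J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $\chi$ from the proof of Lemma~\ref{two} and small $\eps>0$, put
\[
\rho(x)=\eps+(1-\eps)\Big(\chi\Big(\frac x\eps\Big)+\chi\Big(\frac{M-x}\eps\Big)\Big),\qquad\phi(x)=\int_0^x\rho^{-2}.
\]
Since $\phi(M)$ is continuous in $\eps$ and tends to infinity as $\eps\to0$, we may let $\eps\to0$ through values with $\phi(M)\in2\pi\bb Z$. At energy zero, the potential $\rho''/\rho-\rho^{-4}$ has the solutions $\rho\cos\phi$ and $\rho\sin\phi$, and its transfer matrix across $[0,M]$ is $I$. Write $\xi=(\cos\phi,\sin\phi)^\top$. Variation of constants at energy $\alpha$ leads to a system with coefficient matrix of norm $\alpha\rho^2$, and $\int\rho^2\to0$. Therefore
\[
e_1^\top\Lambda_0(x)=\rho(x)\xi(x)^\top(I+o(1)),\qquad\Lambda_0(M)=I+o(1),
\]
uniformly in $x$ and $\alpha\in J$. This proves (a).

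Let $h=T_0^{-1}e_2=(-\kappa^{-1}\sin\kappa x,\cos\kappa x)^\top$. The functions $\int hg\,dx$, with real $g\in C_c^\infty(0,\infty)$, are dense in $C(J,\bb R^2)$. Indeed, a pair of measures annihilating them annihilates $h(x,\cdot)$ for $x>0$, and by analyticity for all $x$. The odd and even parts then vanish separately, so both measures are zero. Hence there is $g\in C_c^\infty((0,\infty),\bb R^2)$ with $\|\int hg^\top dx-\Xi\|\le\eta/2$ on $J$.

Take $M$ beyond the support of $g$, and put $w=2\eps^{-1}g^\top\xi$. For small $\eps$ we have $\rho=\eps$ on this support, and the integral in (b) equals $2\int hg^\top\xi\xi^\top dx+o(1)$. The entries of $2\xi\xi^\top-I$ are $\pm\cos2\phi$ and $\sin2\phi$, where $\phi'=\eps^{-2}$. Integration by parts shows that the integral tends to $\int hg^\top dx$, uniformly on $J$.
\end{proof}

\subsubsection{The construction}

We omit the superscript $\pm$ in statements that hold for both signs. On $[0,1]$ let $V_1=V_2=0$ and $V_{12}=1$. Divide $[1,\infty)$ into consecutive intervals $X_1,Y_1,Z_1,X_2,Y_2,Z_2,\dots$, with left endpoints $x_k,y_k,z_k$ and $|X_k|=1$. The division is the same for both signs. We call $X_k\cup Y_k\cup Z_k$ the $k$th \emph{stage}. Let $\eta_k=\eta_0e^{-k^2}$, with a small $\eta_0\in(0,1)$ to be fixed below. The potentials have the following form.
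\begin{itemize}
\item On $X_k$: $V_1=k^{-1/2}$, $V_2^+=0$, $V_2^-=3$ and $V_{12}=0$.
\item On each of $Y_k$ and $Z_k$: $V_1=0$, and $V_2$ is $\eta_k$-frozen. On $Y_k$ also $V_{12}=0$.
\end{itemize}
Let $T(x)$ and $\Lambda(x)$ be the transfer matrices from $1$ to $x$ of the scalar potentials $V_1$ and $V_2$. Note that $T$ does not depend on the sign. There is $K\ge2$, independent of all remaining choices, such that on the $k$th stage
\begin{equation}\label{apriori}
\|T(x)\|\le K^k,\qquad\|\Lambda(y_k)\|,\ \|\Lambda(z_k)\|\le K^k,\qquad\int_{x_k}^{x_{k+1}}|e_1^\top\Lambda|^2\le K^{2k}.
\end{equation}
The inverse matrices have the same norms, since the determinants are $1$.

For a solution $u$ put $a(x)=T^{-1}(u_1,u_1')^\top$ and $b(x)=\Lambda^{-1}(u_2,u_2')^\top$. Then
\begin{equation}\label{ab}
a'=V_{12}\,T^{-1}e_2e_1^\top\Lambda\,b,\qquad b'=V_{12}\,\Lambda^{-1}e_2e_1^\top T\,a.
\end{equation}
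So $a$ and $b$ take constant values $a_k$ and $b_k$ on $X_k\cup Y_k$. Write $|u|_k=|a_k|+|b_k|$.

If $u(0)=0$, then on $[0,1]$ the functions $u_1\pm u_2$ are arbitrary multiples of the solutions $\varphi_\pm$ of $-\varphi''=(\alpha\mp1)\varphi$, $\varphi(0)=0$, $\varphi'(0)=1$. Both $\varphi_\pm$ are positive on $(0,1]$, so their Wronskian at $1$ has modulus $2\int_0^1\varphi_+\varphi_->0$. Hence the Dirichlet condition is equivalent to $a_1=D_1b_1$, where $D_1(\alpha)$ is real, invertible and continuous in $\alpha$.

We shall arrange that, for $x\in Z_k$ and all solutions $u$,
\begin{equation}\label{c1}
|a(x)-a_k|+|b(x)-b_k|\le\frac{\eta_k|u|_k}{1+|Z_k|},\qquad|V_{12}(x)|\le\frac{\eta_k}{1+|Z_k|}.
\end{equation}
Fix $\eta_0$ small enough in terms of $D_1$. Then \eqref{c1} for the preceding stages implies that the Dirichlet condition reads $a_k=D_kb_k$. Here $D_k$ is real and continuous, $\|D_k^{\pm1}\|\le C$, and $\|D_k-D_{k-1}\|\le C\eta_{k-1}$. We shall also find numbers $\delta_k>0$, the same for both signs and with $\delta_0=1$, such that
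\begin{gather}
|a_{k+1}-a_k-\delta_kT(z_k)^{-1}D_kb_k|\le\eta_k\delta_k|u|_k,\label{c2}\\
\delta_k\le\eta_k\delta_{k-1},\qquad|Y_k|=K^{8k}\delta_k^{-2}\ge k(y_k+|Z_k|).\label{c3}
\end{gather}

Suppose that the potentials are defined up to $y_k$. For each sign apply Lemma~\ref{blocks}(b) to $\Xi=D_k\Lambda(y_k)^{-1}$, with a small $\eta\le\eta_k$ and a common $M$. For $\delta_k$ still to be chosen, let $Y_k$ have length $K^{8k}\delta_k^{-2}$ and let $V_2$ be $\eta$-frozen on it. Let $Z_k$ have length $M$. On $Z_k$ let $V_2$ and $V_{12}$ be the translates of the frozen potential and of $\delta_kw$ from the lemma.

By \eqref{apriori}, the coefficients of \eqref{ab} on $Z_k$ are $O(\delta_k)$ as $\delta_k\to0$, uniformly in $\alpha$ and regardless of the length of $Y_k$. If $\Xi'$ denotes the integral in Lemma~\ref{blocks}(b), we get
\[
a_{k+1}-a_k=\delta_kT(z_k)^{-1}\Xi'\Lambda(z_k)b_k+O(\delta_k^2)|u|_k.
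\]
Since $\|\Xi'-\Xi\|\le\eta$ and $\|\Lambda(z_k)\Lambda(y_k)^{-1}-I\|\le\eta$, we have
\[
\|T(z_k)^{-1}(\Xi'\Lambda(z_k)-D_k)\|\le CK^{3k}\eta.
\]
First fix $\eta$ so that this is at most $\eta_k/2$. Then \eqref{c1}, \eqref{c2} and \eqref{c3} hold for all sufficiently small $\delta_k$. This completes the construction.

\subsubsection{Comparison of the norms}

\begin{proof}[Proof of Theorem~\ref{nogo}{\rm(i)}]
By \eqref{c1} the limits $a_\infty$, $b_\infty$ and $D_\infty$ exist. Put $\sigma=D_\infty b_\infty$ and $|u|_*=|a_\infty|+|\sigma|$. The map $u\mapsto(a_\infty,\sigma)$ is a linear bijection onto $\bb C^4$. The norms $|u|_*$, $|u|_k$ and $|\Gamma u|$ are equivalent, uniformly in $k$ and $\alpha$.

In these coordinates the Dirichlet condition is $a_\infty=\sigma$. Using the form $W$ on $\bb C^2$, the Wronskian of two solutions is $W(a_\infty,\tilde a_\infty)+W(b_\infty,\tilde b_\infty)$. It vanishes on Dirichlet solutions, so $W(b_\infty,\tilde b_\infty)=-W(\sigma,\tilde\sigma)$. We define $\iota_\alpha$ by matching the coordinates $(a_\infty,\sigma)$. Then $\iota_\alpha$ preserves the Wronskian and the Dirichlet condition.

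Set $a_k^0=a_\infty-\delta_kT(z_k)^{-1}\sigma$. Sum \eqref{c2} over the stages $j\ge k$, and use $\delta_j\le\eta_j\delta_k$ for $j>k$ and $|D_kb_k-\sigma|\le C\eta_k|u|_*$. This gives
\[
|a_k-a_k^0|\le CK^k\eta_k\delta_k|u|_*.
\]
Let $u^0=(e_1^\top Ta_k^0,0)^\top$ on the $k$th stage, and $u^0=0$ on $[0,1]$. This function depends on $(a_\infty,\sigma)$, but not on the sign. The $j$th stage has length at most $2|Y_j|$. By \eqref{apriori}, \eqref{c1} and \eqref{c3}, the integral of $|u-u^0|^2$ over it is at most
\[
CK^{2j}\big(1+K^{2j}\eta_j^2\delta_j^2|Y_j|\big)|u|_*^2\le CK^{2j}|u|_*^2.
\]
Hence, for $L$ in the $k$th stage,
\begin{equation}\label{err}
\|u-u^0\|_L\le CK^k|u|_*.
\end{equation}

Next we bound $u^0$ from below. For large $k$,
\[
|a_{k-1}^0-a_{k-2}^0|\ge\tfrac12\delta_{k-2}K^{-k}|\sigma|,\qquad|a_\infty|\le|a_{k-1}^0|+|\sigma|.
\]
So $|a_{k-2}^0|+|a_{k-1}^0|\ge c\,\delta_{k-2}K^{-k}|u|_*$. On $Y_j$ the first component of $u^0$ solves the free equation, which gives $\int_{Y_j}|u^0|^2\ge c|Y_j|K^{-2j}|a_j^0|^2$. Taking $j=k-2$ and $j=k-1$, we obtain for $L$ in the $k$th stage
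\begin{equation}\label{low}
\|u^0\|_L^2\ge c|Y_{k-2}|\delta_{k-2}^2K^{-4k}|u|_*^2\ge cK^{4k}|u|_*^2.
\end{equation}
Thus $\|u\|_L/\|u^0\|_L=1+O(K^{-k})$ for both signs, uniformly in $u$ and $\alpha$.
\end{proof}

\subsubsection{The spectral types}

\begin{proof}[Proof of Theorem~\ref{nogo}{\rm(ii)} and of the limit point property]
Let $A_1$ and $A_2$ be the scalar Dirichlet operators with potentials $V_1$ and $V_2$.

\emph{The uncoupled channels.} We use Pearson's theorem in the form \cite[Theorem~1.6]{KLS}. It concerns potentials $\sum_k\beta_k\varphi(x-x_k)$, where $\varphi\ge0$ is bounded, nonzero and compactly supported, $\beta_k\to0$ and $x_k/x_{k+1}\to0$. If $\sum\beta_k^2=\infty$, the spectrum in $(0,\infty)$ is purely singular continuous. By \eqref{c3} this applies to $A_1$. Moreover, $\sigma_{\rm ess}(A_1)=[0,\infty)$ because $V_1\to0$.

Let $\Pi$ be the transfer matrix of $V_2$ across $X_k$, which does not depend on $k$. Then $\Lambda(x_{k+1})=(I+O(\eta_k))\Pi\Lambda(x_k)$. Hence $\Pi^{1-k}\Lambda(x_k)$ converges to an invertible matrix, faster than any exponential. Also, the $L^2$-norm of a scalar solution on the $k$th stage is comparable to the size of its Cauchy data at $x_k$.

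For the sign $+$, the powers of $\Pi$ are bounded. So $\Lambda^{\pm1}$ is bounded on $\bigcup_kX_k$, and there is no nontrivial $L^2$-solution. For the sign $-$, the matrix $\Pi$ has eigenvalues $e^{\pm\sqrt{3-\alpha}}$. So there are both a nontrivial $L^2$-solution and a solution outside $L^2$. Thus both $V_2^\pm$ are in the limit point case, and by \cite{GP} the operator $A_2^-$ has no absolutely continuous part on $J$. Since $V_{12}$ is bounded, $V^\pm$ are in the limit point case as well, and $\dom A=\dom(A_1\oplus A_2)$.

\emph{The operator $A^-$.} By \eqref{c1} we have $\sum_j\|V_{12}\|_{L^\infty(j,j+1)}<\infty$. The embedding of $H^2(j,j+1)$ into $L^2(j,j+1)$ is of trace class. Hence so is multiplication by $V_{12}$ from $\dom A_1\subseteq H^2$ into $L^2$. Let $P_1,P_2$ be the coordinate maps and $A_0=A_1\oplus A_2$. Then
\begin{align*}
(A_0-i)^{-1}-(A-i)^{-1}={}&\big(V_{12}P_1(A+i)^{-1}\big)^*P_2(A_0-i)^{-1}\\
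&+(A-i)^{-1}P_2^*\,V_{12}P_1(A_0-i)^{-1}
\end{align*}
is of trace class. By the theorems of Weyl and Birman--Kuroda \cite[Chapters~IV and~X]{Ka}, $A$ and $A_0$ have the same essential spectrum and unitarily equivalent absolutely continuous parts. So $J\subseteq\sigma(A^\pm)$, and $A^-$ is singular on $J$. By \eqref{err} and \eqref{low} there are no eigenvalues in $J$.

\emph{The operator $A^+$.} Fix $\alpha\in J$, let $k\ge2$, and put $N=\lceil e^{k^2}\rceil$. Consider the two-dimensional space of solutions $v$ with $a_k=0$. It is transversal to the Dirichlet solutions $\{a_k=D_kb_k\}$, uniformly in $k$. Therefore $v\mapsto v(0)$ maps it onto $\bb C^2$, and $|v|_*\le C|v(0)|$.

By \eqref{c2} we have $|a_j|\le CK^k\delta_j|v|_*$ for $j<k$. With \eqref{apriori}, \eqref{c1} and \eqref{c3} this gives
\[
\|v\|_{x_k}^2\le CK^{12k}|v|_*^2\le CN|v|_*^2.
\]
Let $\tilde v=v$ on $[0,x_k]$ and $\tilde v=(0,e_1^\top\Lambda b_k)^\top$ beyond $x_k$. This solves the system with $V_{12}$ replaced by zero beyond $x_k$. Choose a smooth function $\zeta$ which equals $1$ on $[0,x_k]$, decreases by $1/N$ inside each of $X_k,\dots,X_{k+N-1}$, is constant elsewhere, and has $|\zeta'|+|\zeta''|\le C/N$. Then $f=\zeta\tilde v$ has compact support and belongs to $\dom S^*$. Since $\Lambda$ is bounded on $\bigcup_jX_j$ and $|V_{12}|\le\eta_k\le C/N$ beyond $x_k$, we have
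\[
\|f\|^2\le CN|v|_*^2,\qquad\|(S^*-\alpha)f\|^2\le CN^{-1}|v|_*^2.
\]
Thus $\langle f\rangle_{1/N}\le C|f(0)|$. Now \eqref{b2} gives $\IM m(\alpha+i/N)\le C$, with $C$ independent of $k$. Hence $\tr\IM m(\alpha+i\eps)$ does not tend to infinity at any $\alpha\in J$, and $A^+$ has no singular part on $J$.
\end{proof}

\section{Block Jacobi matrices}\label{S6}

The arguments of Sections~\ref{S2}--\ref{S4} use the differential equation only through Green's identity, the initial value problem and Lemma~\ref{two}. They therefore apply to difference equations too. Let
\[
(\ell u)_j=\mathsf A_{j-1}^*u_{j-1}+\mathsf B_ju_j+\mathsf A_ju_{j+1},\qquad j\ge1,
\]
with invertible $n\times n$ matrices $\mathsf A_j$, $\mathsf A_0=-I$, and arbitrary Hermitian $\mathsf B_j$. Put $\Gamma u=(u_0;u_1)$ and $\|u\|_L^2=\sum_{1\le j\le L}|u_j|^2$. Let $A$ be the operator in $\mc H=\ell^2(\{1,2,\dots\},\bb C^n)$ given by the boundary condition $u_0=0$.

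\begin{theorem}
If $\sup_j\|\mathsf A_j\|<\infty$, then Theorem~\ref{growth}, Proposition~\ref{sing}, Theorem~\ref{main} and Corollary~\ref{nosc} hold for $\wt A=A$.
\end{theorem}

\begin{proof}
Replace $\dom S^*$ by the space of sequences $(f_j)_{j\ge0}$ such that $(f_j)_{j\ge1}$ and $\ell f$ lie in $\mc H$, and replace $S^*$ by $\ell$. Since the $\mathsf A_j$ are bounded, $A$ is self-adjoint and \eqref{green} holds. This gives \eqref{weyl} and Lemma~\ref{basic}. The parameter is $\tau=\{0\}\times\bb C^n$, and the operator $\mc V$ in Lemma~\ref{expansion} is nilpotent.

Estimate \eqref{hs} holds because $1_L$ has rank at most $nL$. For \eqref{cut} put $\chi_j=\chi(j/L)$ and $f_j=\chi_jv_j$. Then $\Gamma f=\Gamma v$, and
\[
((\ell-\alpha)f)_j=(\chi_{j-1}-\chi_j)\mathsf A_{j-1}^*v_{j-1}+(\chi_{j+1}-\chi_j)\mathsf A_jv_{j+1}
\]
defines a sequence of norm at most $CL^{-1}\|v\|_L$. The remaining proofs are unchanged.
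\end{proof}

\begin{example}
A block Jacobi operator on $\ell^2(\bb Z,\bb C^n)$ with bounded off-diagonal entries becomes, after folding, a half-line operator with blocks of size $2n$. Suppose that for every $\alpha$ in a Borel set $\Delta$ its solution space splits as $E^s\oplus E^c\oplus E^u$, with $\dim E^s=\dim E^u$. Suppose also that the solutions in $E^s$ are square summable at $+\infty$, those in $E^u$ are square summable at $-\infty$, and those in $E^c$ are bounded. For the folded operator,
\[
d(\alpha)\ge2\dim E^s,\qquad\dim\mc T_0(\alpha)\ge2\dim E^s+2\dim E^c.
\]
The right-hand sides add up to $4n$, so both inequalities are equalities by Corollary~\ref{nosc}. In particular, an eigenvector would lie in $E^s\cap E^u=\{0\}$. The operator is therefore purely absolutely continuous on $\Delta$, with multiplicity $\dim E^c$. This gives the conclusion of \cite[Theorem~1.1]{WXZ} without domination, exponential rates or an underlying dynamical system.
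\end{example}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BHS} J.~Behrndt, S.~Hassi, H.~de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.
\bibitem{BST} B.~Berm\'udez-C\'ardenas, C.~Sadel, A.~Taarabt, Multiplicity criteria for the absolutely continuous spectrum of finite hopping Hermitian operators, arXiv:2611.24407.
\bibitem{GT} F.~Gesztesy, E.~Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} 218 (2000), 61--138.
\bibitem{GP} D.~J.~Gilbert, D.~B.~Pearson, On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators, \emph{J. Math. Anal. Appl.} 128 (1987), 30--56.
\bibitem{JL} S.~Jitomirskaya, Y.~Last, Power-law subordinacy and singular spectra. I. Half-line operators, \emph{Acta Math.} 183 (1999), 171--189.
\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
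\bibitem{KP} S.~Khan, D.~B.~Pearson, Subordinacy and spectral theory for infinite matrices, \emph{Helv. Phys. Acta} 65 (1992), 505--527.
\bibitem{KL} A.~Kiselev, Y.~Last, Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains, \emph{Duke Math. J.} 102 (2000), 125--150.
\bibitem{KLS} A.~Kiselev, Y.~Last, B.~Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 194 (1998), 1--45.
\bibitem{LS} Y.~Last, B.~Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Invent. Math.} 135 (1999), 329--367.
\bibitem{Le} N.~Levi, Subordinacy theory on star-like graphs, \emph{J. Spectr. Theory} 13 (2023).
\bibitem{LR} A.~Luger, J.~Reiffenstein, On eigenvalues of self-adjoint extensions for defect larger than one, arXiv preprint, June 2026.
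\bibitem{MS} M.~Moszy\'nski, G.~\'Swiderski, Barrier nonsubordinacy and absolutely continuous spectrum of block Jacobi matrices, arXiv:2301.00204.
\bibitem{OC} F.~V.~Oliveira, S.~L.~Carvalho, Criteria for the absolutely continuous spectral components of matrix-valued Jacobi operators, arXiv:2108.12485.
\bibitem{Po} A.~G.~Poltoratski, Boundary behavior of pseudocontinuable functions, \emph{St. Petersburg Math. J.} 5 (1994), 389--406.
\bibitem{WXZ} Z.~Wang, D.~Xu, Q.~Zhou, Subordinacy theory for long-range operators: hyperbolic geodesic flow insights and monotonicity theory, arXiv:2506.23098.
\end{thebibliography}
}

\end{document}
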